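# A proof of the Gálvez-Carrillo–Kock–Tonks conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gálvez-Carrillo, Kock and Tonks constructed a decomposition space $U$ of all intervals. They conjectured that the space of culf maps from any complete decomposition space to $U$ is contractible. We prove this conjecture. We show that a path construction and an $S$-construction are inverse equivalences between simplicial spaces with culf maps and presheaves on intervals, and that $U$ is the $S$-construction of the terminal presheaf. We also obtain universal $d$-Segal spaces for every $d\ge2$, and universal objects in arbitrary $\infty$-topoi.

## 1. Introduction

We work with $\infty$-categories. Spaces and presheaves are small unless stated otherwise.

### The problem

A map in $\Delta$ is *active* if it preserves endpoints, and *inert* if it is the inclusion of a subinterval. A simplicial space $X$ is a *decomposition space* if it sends pushouts of active maps along inert maps to pullbacks [GKT1]. These are the same as the 2-Segal spaces of [DK], by [FGKPW]. A decomposition space is *complete* if $s_0\colon X_0\to X_1$ is a monomorphism.

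A simplicial map is *culf* if its naturality squares for active maps are pullbacks. Such maps induce homomorphisms of incidence coalgebras. We write $\operatorname{Map}^{\rm culf}(X,Y)\subseteq\operatorname{Map}(X,Y)$ for the components consisting of culf maps.

Lawvere observed that the incidence coalgebra of every Möbius category maps to a single Hopf algebra of intervals, by sending an arrow to its category of factorizations [LM]. Gálvez-Carrillo, Kock and Tonks lifted this construction to a large complete decomposition space $U$, whose $n$-simplices are $n$-subdivided intervals. They conjectured that $\operatorname{Map}^{\rm culf}(X,U)$ is contractible for every complete decomposition space $X$ [GKT3, Conjecture 5.4]. The conjecture first appeared in 2014 [GKT0].

### Previous results

To my knowledge, the best previous results are the following.

- Gálvez-Carrillo, Kock and Tonks proved that $\operatorname{Map}^{\rm culf}(X,U)$ is nonempty and connected [GKT3, §5].
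- Forero proved contractibility for 1-truncated locally discrete decomposition spaces, whose intervals are simplicial sets. His proof uses 2-categorical strictification [Fo].
- Kock and Spivak [KS] in the discrete case, and Hackney and Kock [HK] in general, proved that every *slice* of the category of decomposition spaces and culf maps is a presheaf topos. Hackney and Kock noted that the conjecture would give an $\infty$-topos without slicing, under Möbius finiteness conditions.

### New results

**Theorem A.** *For every complete decomposition space $X$, the space $\operatorname{Map}^{\rm culf}(X,U)$ is contractible.*

This follows from a structure theorem for arbitrary simplicial spaces. Following [HK], call a map *ambifinal* if it is left orthogonal to all culf maps. We use the following terminology.

- An *interval* is a simplicial space that receives an ambifinal map from some $\Delta^n$. Among complete decomposition spaces, these are exactly the intervals of [GKT3] (§5).
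- An interval $I$ *occurs in* $X$ if there is a culf map $I\to X$.
- A class $\mathcal J$ of intervals is *hereditary* if it contains every interval occurring in one of its members. It is *small* if it has a small set of equivalence classes.

Let $\mathcal E$ be the $\infty$-category of simplicial spaces and culf maps. We regard $\mathcal J$ as a full subcategory of $\mathcal E$. Let $\mathcal E_{\mathcal J}\subseteq\mathcal E$ be the full subcategory of objects in which only members of $\mathcal J$ occur. Let $U_{\mathcal J}$ be the possibly large simplicial space whose $n$-simplices are the ambifinal maps $\Delta^n\to I$ with $I\in\mathcal J$. Its simplicial structure is defined in §2.

**Theorem B.** *Let $\mathcal J$ be a hereditary class of intervals.*

1. *If $\mathcal J$ is small, then*
$$P\colon\mathcal E_{\mathcal J}\longrightarrow\operatorname{PSh}(\mathcal J),\qquad (PX)(I)=\operatorname{Map}^{\rm culf}(I,X),$$
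*is an equivalence. Its inverse $S$ sends the terminal presheaf to $U_{\mathcal J}$.*
2. *For arbitrary $\mathcal J$, the space $\operatorname{Map}^{\rm culf}(X,U_{\mathcal J})$ is contractible if $X\in\mathcal E_{\mathcal J}$, and empty otherwise.*

A *universal object* for a class of simplicial spaces is a possibly large simplicial space $V$ satisfying the conditions that define the class, such that $\operatorname{Map}^{\rm culf}(X,V)$ is contractible for every $X$ in the class.

**Theorem C.** *Each of the following classes has a universal object:*

- *all simplicial spaces;*
- *decomposition spaces, and complete decomposition spaces;*
- *lower $d$-Segal, upper $d$-Segal, and $d$-Segal spaces, for each $d\ge2$.*

*The class of Segal spaces has no universal object.*

Section 6 deduces the topos statement anticipated in [HK], and shows that the multiplication of intervals is forced by the universal property. Section 7 treats simplicial objects in any $\infty$-topos.

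### Method

Theorem B resembles a result of Bergner, Osorno, Ozornova, Rovelli and Scheimbauer [BOORS]. They unfold a 2-Segal space by a path construction, given by restriction along the ordinal sum $[q]\star[r]$. They then show that a Waldhausen $S$-construction, given by Kan extension, is inverse to it.

For culf maps, the analogous ordinal sum is $[0]\star[k]\star[0]$. The resulting path construction of a decomposition space is the family of all its factorization intervals, and $P$ sorts this family by type. The inverse $S$ is now a left Kan extension. Since $P$ takes values in a presheaf category, the terminal object is evident there, and no coherences have to be checked by hand.

Factorization intervals are due to Lawvere and [GKT3], and the ambifinal–culf factorization system to [HK]. The argument of Lemma 3.1 is modelled on the untwisting construction of [KS].

## 2. Intervals

Sections 2 and 3 use no special property of $\Delta$. We therefore prove Theorem B for presheaves on any small $\infty$-category $C$ with any chosen set of *active* morphisms. We identify objects of $C$ with representable presheaves. All the definitions above carry over, with representables in place of simplices.

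A map is culf exactly when it is right orthogonal to the active maps between representables. By [HTT, 5.5.5.7], ambifinal and culf maps form a factorization system on $\operatorname{PSh}(C)$, whose left class is the saturation of the active maps. We use these standard properties [HTT, §5.2.8].

**(F1)** Both classes are closed under composition, and their intersection is the class of equivalences. Ambifinal maps are closed under cobase change and under colimits in the arrow category. Culf maps are closed under base change.

**(F2)** If $g$ is culf, then $f$ is culf if and only if $gf$ is. If $f$ is ambifinal, then $g$ is ambifinal if and only if $gf$ is.

**(F3)** If $K\to L$ is ambifinal and $X\to Y$ is culf, then
$$\operatorname{Map}(L,X)\simeq\operatorname{Map}(K,X)\times_{\operatorname{Map}(K,Y)}\operatorname{Map}(L,Y).$$

**(F4)** The space of ambifinal–culf factorizations of any map is contractible.

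Property (F3) also holds for large $X$ and $Y$, because the maps $K\to L$ satisfying it form a saturated class containing the active maps.

Write $c\to I(\sigma)\to X$ for the factorization of $\sigma\in X(c)$. By (F4), the intervals occurring in $X$ are exactly the $I(\sigma)$, up to equivalence. They therefore form a small hereditary class. It follows that every hereditary class is the directed union of its small hereditary subclasses.

Fix a hereditary class $\mathcal J$. Let $\mathcal U_{\mathcal J}$ be the following subcategory of the comma $\infty$-category $C\downarrow\operatorname{PSh}(C)$. Its objects are the ambifinal maps $e\colon c\to I$ with $I\in\mathcal J$. Its morphisms are the commutative squares
$$\begin{array}{ccc}c'&\xrightarrow{\ \theta\ }&c\\ {\scriptstyle e'}\downarrow&&\downarrow{\scriptstyle e}\\ I'&\xrightarrow{\ g\ }&I\end{array}$$
with $g$ culf. Source and target give functors
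$$C\xleftarrow{\ s\ }\mathcal U_{\mathcal J}\xrightarrow{\ t\ }\mathcal J.$$

**Lemma 2.1.** *The functor $s$ is a right fibration. The functor $t$ inverts every morphism lying over an active map.*

*Proof.* A functor is a right fibration precisely when every arrow of the base has a contractible space of lifts with any prescribed target. Given $\theta$ and $e$, this is the space of ambifinal–culf factorizations of $e\theta$ whose middle object lies in $\mathcal J$. The last condition is automatic by heredity, so the space is contractible by (F4).

If $\theta$ is active, then $e\theta$ is ambifinal. Hence $g$ is ambifinal by (F2), and is an equivalence by (F1). ∎

We define $U_{\mathcal J}$ to be the presheaf classified by $s$. It is small when $\mathcal J$ is small.

## 3. Proof of Theorem B

Assume first that $\mathcal J$ is small. The formula for $P$ defines a functor on all of $\mathcal E$. Its restriction to $\mathcal J$ is the Yoneda embedding $h\colon\mathcal J\to\operatorname{PSh}(\mathcal J)$.

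Define the *$S$-construction* by
$$S=s_!\,t^*\colon\operatorname{PSh}(\mathcal J)\longrightarrow\operatorname{PSh}(C),$$
where $s_!$ is left adjoint to $s^*$. This functor preserves colimits. Since $s$ is a right fibration, the left Kan extension is computed on fibers:
$$(SF)(c)\simeq\operatorname*{colim}_{(e\colon c\to I)\in U_{\mathcal J}(c)}F(I).\tag{1}$$
Thus $S(*)=U_{\mathcal J}$, and the fiber of $(SF)(c)\to U_{\mathcal J}(c)$ over $e\colon c\to I$ is $F(I)$. We write points of $(SF)(c)$ as pairs $(e,x)$ with $x\in F(I)$.

**Lemma 3.1.** *The functor $S$ sends every morphism to a culf map.*

*Proof.* Consider the naturality square of $SF\to U_{\mathcal J}$ for an active map $\theta$. The induced map from the fiber over $e$ to the fiber over $\theta^*e$ is $F(t\tilde\theta)$, where $\tilde\theta$ is the lift of $\theta$ with target $e$. This is an equivalence by Lemma 2.1. So the square is a pullback, and $SF\to U_{\mathcal J}$ is culf.

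For any $F\to F'$, the map $SF\to SF'$ lies over $U_{\mathcal J}$. It is therefore culf by (F2). ∎

We may thus regard $S$ as a functor to $\mathcal E$.

Precomposition with $e\colon c\to I$ gives a map $\operatorname{Map}^{\rm culf}(I,X)\to X(c)$, natural in $e\in\mathcal U_{\mathcal J}$ and in $X\in\mathcal E$. This is a natural map $t^*PX\to s^*X$. Let
$$\varepsilon_X\colon SPX\longrightarrow X$$
be its adjoint.

**Lemma 3.2.** *If $X\in\mathcal E_{\mathcal J}$, then $\varepsilon_X$ is an equivalence.*

*Proof.* By (1), $(SPX)(c)$ is the space of diagrams $c\xrightarrow{e}I\xrightarrow{g}X$ with $e$ ambifinal, $g$ culf and $I\in\mathcal J$. The map $\varepsilon_X$ sends such a diagram to $ge$. The condition $I\in\mathcal J$ is automatic, because $X\in\mathcal E_{\mathcal J}$. So the fiber over $\sigma\in X(c)$ is the space of all ambifinal–culf factorizations of $\sigma$, which is contractible. ∎

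**Lemma 3.3.** *Let $(X_\alpha\to X)$ be a small cocone in $\mathcal E$ that is a colimit cocone in $\operatorname{PSh}(C)$. Then $\operatorname{colim}_\alpha PX_\alpha\to PX$ is an equivalence.*

*Proof.* Fix $I\in\mathcal J$ and choose an ambifinal map $e\colon c\to I$. For each culf map $Y\to X$, restriction along $e$ gives a square
$$\begin{array}{ccc}\operatorname{Map}^{\rm culf}(I,Y)&\longrightarrow&\operatorname{Map}^{\rm culf}(I,X)\\ \downarrow&&\downarrow\\ Y(c)&\longrightarrow&X(c),\end{array}\tag{2}$$
natural in $Y\in\mathcal E_{/X}$. With full mapping spaces in the top row, it is a pullback by (F3). By (F2), a map $I\to Y$ is culf exactly when its composite to $X$ is. So (2) is itself a pullback.

Colimits of spaces commute with base change. Hence
$$\begin{aligned}\operatorname*{colim}_\alpha\,(PX_\alpha)(I)&\simeq\operatorname*{colim}_\alpha\big(X_\alpha(c)\times_{X(c)}(PX)(I)\big)\\&\simeq\big(\operatorname*{colim}_\alpha X_\alpha(c)\big)\times_{X(c)}(PX)(I)\\&\simeq(PX)(I).\end{aligned}$$
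∎

**Proof of Theorem B(1).** By heredity, $\mathcal J\subseteq\mathcal E_{\mathcal J}$. So Lemma 3.2 gives equivalences $S(h_I)=SPI\simeq I$, natural in $I\in\mathcal J$.

We first check that $S$ takes values in $\mathcal E_{\mathcal J}$. Let $(e\colon c\to I,\ x)$ be a point of $(SF)(c)$. Regard $x$ as a map $h_I\to F$. Then the point factors as
$$c\xrightarrow{\ e\ }I\simeq S(h_I)\xrightarrow{\ Sx\ }SF.$$
The first map is ambifinal, and the second is culf by Lemma 3.1. So the interval of this point is $I$, which lies in $\mathcal J$.

Since equivalences are culf, Lemma 3.2 now gives $SP\simeq\mathrm{id}$ as endofunctors of $\mathcal E_{\mathcal J}$.

For the other composite, note that $S$ sends a colimit cocone to a cocone in $\mathcal E$ which is a colimit cocone in $\operatorname{PSh}(C)$. By Lemma 3.3, $PS$ therefore preserves small colimits. Moreover,
$$PS(h_I)\simeq PI=h_I,$$
naturally in $I$. A colimit-preserving functor on $\operatorname{PSh}(\mathcal J)$ is determined by its restriction along $h$ [HTT, 5.1.5.6]. Hence $PS\simeq\mathrm{id}$. ∎

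In particular, $U_{\mathcal J}=S(*)$ is terminal in $\mathcal E_{\mathcal J}$. The culf map $X\simeq SPX\to S(*)$ sends $\sigma\in X(c)$ to $c\to I(\sigma)$.

**Proof of Theorem B(2).** Let $\mathcal J$ be arbitrary, and let $\mathcal K$ range over its small hereditary subclasses.

The map $U_{\mathcal K}\to U_{\mathcal J}$ is objectwise an inclusion of components. It is culf, because active operators do not change the target interval (Lemma 2.1). Hence $\operatorname{Map}^{\rm culf}(X,U_{\mathcal K})$ is a union of components of $\operatorname{Map}^{\rm culf}(X,U_{\mathcal J})$.

Since $X$ and $C$ are small, any map $X\to U_{\mathcal J}$ meets only a small set of components. It therefore factors through some $U_{\mathcal K}$. This gives a directed union
$$\operatorname{Map}^{\rm culf}(X,U_{\mathcal J})=\bigcup_{\mathcal K}\operatorname{Map}^{\rm culf}(X,U_{\mathcal K}).$$

If there is a culf map $X\to U_{\mathcal K}$, every interval occurring in $X$ occurs in $U_{\mathcal K}$, so $X\in\mathcal E_{\mathcal K}$. By part (1), each term of the union is thus contractible if $X\in\mathcal E_{\mathcal K}$, and empty otherwise.

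A directed union of such unions of components is contractible as soon as one term is nonempty. This happens exactly when $X\in\mathcal E_{\mathcal J}$: take $\mathcal K$ to be the class of intervals occurring in $X$. ∎

## 4. Conditions detected on intervals

From now on, $C=\Delta$ with its usual active maps.

A *test map* is an ambifinal map $j\colon K\to L$ whose source is an interval. Call a class $\mathcal D$ of simplicial spaces *local* if it is defined by requiring
$$j^*\colon\operatorname{Map}(L,X)\to\operatorname{Map}(K,X)$$
to be an equivalence for one set of test maps, and a monomorphism for another. Either set may be empty. Intersections of local classes are local.

**Proposition 4.1.** *Let $\mathcal D$ be local, and let $\mathcal J$ be the class of intervals belonging to $\mathcal D$. Then $\mathcal J$ is hereditary, the objects of $\mathcal E_{\mathcal J}$ are the members of $\mathcal D$, and $U_{\mathcal J}$ is universal for $\mathcal D$.*

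*Proof.* The defining conditions are conditions on the fibers of $j^*$. If $f\colon X\to Y$ is culf, then (F3) identifies the fiber over $k\colon K\to X$ with the fiber over $fk$. So $Y\in\mathcal D$ implies $X\in\mathcal D$. This proves that $\mathcal J$ is hereditary and that $\mathcal D\subseteq\mathcal E_{\mathcal J}$.

Conversely, let $X\in\mathcal E_{\mathcal J}$, and factor a map $k\colon K\to X$ as an ambifinal map $K\to I$ followed by a culf map. Since $K$ is an interval, so is $I$. Hence $I\in\mathcal J\subseteq\mathcal D$. The fiber over $k$ can be computed in $I$, so it satisfies the required condition. Thus $X\in\mathcal D$.

Finally, every map $K\to U_{\mathcal J}$ factors through a culf inclusion $U_{\mathcal K}\to U_{\mathcal J}$ with $\mathcal K$ small. Since $U_{\mathcal K}\in\mathcal E_{\mathcal K}\subseteq\mathcal D$, the same comparison of fibers shows that $U_{\mathcal J}$ satisfies the defining conditions. Theorem B(2) gives the universal property. ∎

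We use the cubical form of the higher Segal conditions, which rests on [Wa, Po]; see [HL] or [Ha, §2]. A proper subset $G\subset[n]$ is *gapped* if it contains no two consecutive elements. It determines a cube
$$T\longmapsto X([n]\setminus T),\qquad T\subseteq G.$$
Each condition below asks that these cubes be cartesian, for all $n$ and the indicated gapped sets of cardinality $k+1$.

| Condition | Gapped sets |
|---|---|
| lower $(2k-1)$-Segal | all $G$ |
| lower $2k$-Segal | $0\notin G$ |
| upper $2k$-Segal | $n\notin G$ |
| upper $(2k+1)$-Segal | $0,n\notin G$ |

A simplicial space is *$d$-Segal* if it is both lower and upper $d$-Segal.

**Proposition 4.2.** *All the classes in the list in Theorem C are local.*

*Proof.* For the class of all simplicial spaces, take no test maps.

*Decomposition spaces.* Let $[p]$ be the pushout in $\Delta$ of an active map $[k]\to[l]$ along an inert map $[k]\to[m]$. Put $K=\Delta^m\amalg_{\Delta^k}\Delta^l$. The decomposition axiom for this square says that $j^*$ is an equivalence, where $j\colon K\to\Delta^p$ is the comparison map.

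The map $\Delta^m\to K$ is ambifinal by (F1). Its composite with $j$ is active, so $j$ is ambifinal by (F2). Thus $j$ is a test map.

*Completeness.* This is the monomorphism condition for the test map $\Delta^1\to\Delta^0$.

*Higher Segal conditions.* For $d\ge2$, every relevant gapped set $G$ contains an element $g$ with $0<g<n$. The cube is cartesian exactly when $j^*$ is an equivalence for
$$j\colon K=\operatorname*{colim}_{\emptyset\ne T\subseteq G}\Delta^{[n]\setminus T}\longrightarrow\Delta^n.$$
Splitting the punctured cube in the direction $g$ gives $K\simeq\Delta^{[n]\setminus\{g\}}\amalg_{K''}K'$, where
$$K''=\operatorname*{colim}_{\emptyset\ne T\subseteq G\setminus\{g\}}\Delta^{[n]\setminus(T\cup\{g\})},\qquad K'=\operatorname*{colim}_{\emptyset\ne T\subseteq G\setminus\{g\}}\Delta^{[n]\setminus T}.$$
Since $g\pm1\notin G$, each inclusion $[n]\setminus(T\cup\{g\})\to[n]\setminus T$ is active. By (F1), $K''\to K'$ is ambifinal, and hence so is $\Delta^{[n]\setminus\{g\}}\to K$. The composite of the latter with $j$ is active. So $j$ is a test map by (F2). ∎

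**Proof of Theorem C.** The existence statements follow from Propositions 4.1 and 4.2.

Suppose that $V$ is universal for Segal spaces. Choose culf maps $f\colon\Delta^2\to V$ and $g\colon\Delta^1\times\Delta^1\to V$. Let $\tau$ be a nondegenerate 2-simplex of $\Delta^1\times\Delta^1$.

The inclusion of a convex subposet induces a culf map of nerves. So the spines of both $f$ and $g\tau$ lie in the subspace
$$\operatorname{Map}^{\rm culf}(\Delta^1,V)\times_{\operatorname{Map}^{\rm culf}(\Delta^0,V)}\operatorname{Map}^{\rm culf}(\Delta^1,V)$$
of $V_1\times_{V_0}V_1$. This subspace is contractible. The Segal condition then gives $f\simeq g\tau$, so their long edges agree.

The fiber of $d_1\colon V_2\to V_1$ over this edge has three points, because $f$ is culf. It also has four points, because $g$ is culf. This is a contradiction. ∎

## 5. The path construction and Theorem A

It remains to identify our universal complete decomposition space with the one in the conjecture.

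Let $\Xi\subset\Delta$ be the subcategory of objects $[n]$ with $n\ge1$ and active maps. The object $[1]$ is initial in $\Xi$; it is called degree $-1$ in [GKT3]. The inclusion $u\colon\Xi\to\Delta$ has a left adjoint given by ordinal sum,
$$i[k]=[0]\star[k]\star[0].$$
This induces an adjunction $i^*\colon\operatorname{PSh}(\Xi)\rightleftarrows\operatorname{PSh}(\Delta):u^*$, with $i^*$ the left adjoint.

The simplicial space $i^*u^*X$ is the two-sided path construction, with $(i^*u^*X)_k=X_{k+2}$. The counit $i^*u^*X\to X$ deletes the first and last vertices. For $a\in X_1$, the *factorization interval* $X^a$ is the fiber over $a$ of the long-edge map $i^*u^*X\to\operatorname{const}X_1$.

**Lemma 5.1** (compare [GKT3, §§3–4] and [HK]).

1. *If a map $f$ in $\operatorname{PSh}(\Xi)$ is an equivalence at $[1]$, then $i^*f$ is ambifinal.*
2. *If $\sigma$ is a simplex of a decomposition space $X$, with long edge $a$, then $I(\sigma)\simeq X^a$.*

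*Proof.* (1) Let $g\colon Y\to Z$ be culf. It is cartesian on every active map $[1]\to[n]$. Hence $u^*g$ is a base change of $\operatorname{const}Y_1\to\operatorname{const}Z_1$.

Since $[1]$ is initial, evaluation at $[1]$ is left adjoint to $\operatorname{const}$. So $f$ is left orthogonal to this map of constant presheaves, and therefore to $u^*g$. By adjunction, $i^*f$ is left orthogonal to $g$.

(2) Precomposing with the active map $\Delta^1\to\Delta^n$ shows that $I(\sigma)\simeq I(a)$. Let $A$ be the fiber of $u^*X\to\operatorname{const}X_1$ over $a$. Then $i^*A=X^a$ and $A([1])\simeq *$.

The map $\Xi(-,[1])\to A$ corresponding to this point is an equivalence at $[1]$. Also $i^*\Xi(-,[1])=\Delta^1$. We obtain a factorization of $a$,
$$\Delta^1\longrightarrow X^a\longrightarrow i^*u^*X\longrightarrow X.$$
The first map is ambifinal by (1). The second is culf, being a base change of a map of constant simplicial spaces.

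The third is culf by the decomposition axiom. Indeed, for $[k]\to[l]$ active, $ui[l]$ is the pushout of $[k]\to[l]$ along the inert map $[k]\to ui[k]$. ∎

*Remark.* This explains in what sense $P$ is a path construction. Fix an ambifinal map $\Delta^1\to I$. By the pullback square (2), together with (F1) and (F2), the fiber of $(PX)(I)\to X_1$ over $a$ is the space of equivalences $I\simeq X^a$ under $\Delta^1$. For example, if $X$ is the Waldhausen construction of a small abelian category, then $X^a$ is the poset of subobjects of $a$. In that case $SPX\simeq X$ is the usual description of a simplex as an object with a flag.

We now recall what we need from [GKT3, §§4–5].

**(G1)** The category $\mathbf{Int}$ is the full subcategory of complete decomposition spaces on the objects $i^*A$, where $A$ is an *algebraic interval*. Algebraic intervals are certain presheaves on $\Xi$, all of which satisfy $A([1])\simeq *$. The *stretched* maps in $\mathbf{Int}$ are those equivalent to $i^*f$ for a map $f$ of algebraic intervals. The category $\mathbf{Int}$ contains $\Delta$.

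**(G2)** Every map from $\Delta^n$ to a complete decomposition space factors as a stretched map in $\mathbf{Int}$ followed by a culf map.

**(G3)** By definition, $U$ is classified by the following right fibration over $\Delta$. Its objects are the stretched maps $\Delta^n\to I$. Its morphisms are the commutative squares whose map on targets is culf.

**Proof of Theorem A.** Let $\mathcal J$ be the class of intervals, in our sense, that are complete decomposition spaces.

By (G1) and Lemma 5.1(1), every stretched map $\Delta^n\to I$ is ambifinal. In particular $I\in\mathcal J$.

Conversely, let $e\colon\Delta^n\to I$ be ambifinal, with $I\in\mathcal J$. By (G2), $e\simeq ge'$ with $e'$ stretched and $g$ culf. Both $e$ and $e'$ are ambifinal, so $g$ is an equivalence by (F1) and (F2). Thus $I\in\mathbf{Int}$ and $e$ is stretched.

The right fibration in (G3) and $\mathcal U_{\mathcal J}\to\Delta$ are therefore the same subcategory of $\Delta\downarrow\operatorname{PSh}(\Delta)$, with the same projection. Hence $U\simeq U_{\mathcal J}$.

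By Propositions 4.1 and 4.2, $U_{\mathcal J}$ is universal for complete decomposition spaces. ∎

## 6. Möbius decomposition spaces

A complete decomposition space is *Möbius* if it is locally finite and of locally finite length. We use three results from [GKT3, §6]:

- the class $\mathcal M$ of Möbius intervals is small;
- the factorization intervals of a Möbius decomposition space are Möbius;
- the decomposition space $M\subseteq U$ of Möbius intervals is itself Möbius.

By Lemma 5.1(2), $\mathcal M$ is hereditary, and $M=U_{\mathcal M}$. By Theorem B, the objects of $\mathcal E_{\mathcal M}$ are exactly the simplicial spaces admitting a culf map to a Möbius decomposition space.

**Corollary 6.1.** *The decomposition space $M$ is terminal among Möbius decomposition spaces and culf maps. Moreover, $\mathcal E_{\mathcal M}\simeq\operatorname{PSh}(\mathcal M)$ is an $\infty$-topos.*

*Proof.* Apply Theorem B(1) to $\mathcal M$. ∎

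Finite levelwise products of Möbius decomposition spaces are Möbius, since finiteness is preserved and lengths add. Products of culf maps are culf. So the levelwise product makes $\mathcal E_{\mathcal M}$ symmetric monoidal. Its algebras are monoidal decomposition spaces in the sense of [GKT1].

**Corollary 6.2.** *Let $1\le k\le\infty$. The space of $\mathbb E_k$-algebra structures on $M$ in $\mathcal E_{\mathcal M}$ is contractible, and the multiplication is the product of intervals. Every $\mathbb E_k$-algebra in $\mathcal E_{\mathcal M}$ has a contractible space of algebra maps to $M$.*

*Proof.* The forgetful functor from algebras creates limits [HA, §3.2.2]. So a terminal algebra exists, and an algebra is terminal exactly when its underlying object is. This proves both contractibility statements.

The multiplication must be the unique culf map $M\times M\to M$, which sends each edge to its interval. The formula $(X\times Y)^{(a,b)}\simeq X^a\times Y^b$ identifies it with the product of intervals. ∎

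## 7. Simplicial objects in an $\infty$-topos

Culf maps and the conditions in Theorem C make sense for simplicial objects in any $\infty$-topos $\mathcal X$, for example for simplicial stacks. In this generality we obtain universal objects by a less explicit argument. The result is analogous to Carchedi's construction of terminal objects for étale maps of higher stacks [Ca].

**Theorem 7.1.** *Let $(X_\alpha)$ be a small family of simplicial objects in $\mathcal X$. There is a simplicial object $V$ such that:*

1. *$\operatorname{Map}^{\rm culf}(X_\alpha,V)$ is contractible for every $\alpha$;*
2. *$\operatorname{Map}^{\rm culf}(Y,V)$ is empty or contractible for every $Y$;*
3. *if all $X_\alpha$ satisfy one of the conditions in the list in Theorem C, then so does $V$.*

*Proof.* Put $s\mathcal X=\operatorname{Fun}(\Delta^{\rm op},\mathcal X)$, and let $\mathcal F$ be its wide subcategory of culf maps. Culf maps are stable under base change and satisfy (F2), by pasting of pullbacks. So $\mathcal F$ has pullbacks, computed in $s\mathcal X$.

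*Step 1: $\mathcal F$ has small colimits, computed in $s\mathcal X$.* Let $Y$ be the colimit in $s\mathcal X$ of a diagram $(Y^\beta)$ in $\mathcal F$. For an active map $[m]\to[n]$, the maps $Y^\beta_n\to Y^\beta_m$ form a cartesian transformation in $\beta$. By descent [HTT, 6.1.3.9], each $Y^\beta\to Y$ is culf.

Now suppose that $Y\to Z$ restricts to a culf map on every $Y^\beta$. Then
$$Y_n\simeq\operatorname*{colim}_\beta\,(Y^\beta_m\times_{Z_m}Z_n)\simeq Y_m\times_{Z_m}Z_n,$$
so $Y\to Z$ is culf. Hence $Y$ is also the colimit in $\mathcal F$.

*Step 2: $\mathcal F$ has binary products $\boxtimes$, which preserve colimits in each variable.* By (F2), $\mathcal F_{/Z}$ is a full subcategory of $s\mathcal X_{/Z}$. It consists of the objects local for the maps $T\times\Delta^m\to T\times\Delta^n$ over $Z$, where $[m]\to[n]$ is active and $T$ ranges over a small generating set of $\mathcal X$. It is therefore presentable [HTT, 5.5.4.15].

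The functor $(W\to Z)\mapsto\operatorname{Map}^{\rm culf}(W,Y)$ sends colimits in $\mathcal F_{/Z}$ to limits. So it is representable [HTT, 5.5.2.2]. The representing object is a product $Z\boxtimes Y$ in $\mathcal F$.

If $Y=\operatorname{colim}Y^\beta$, then $Z\boxtimes Y^\beta\simeq(Z\boxtimes Y)\times_YY^\beta$. Colimits in $s\mathcal X$ commute with base change, so $Z\boxtimes-$ preserves colimits.

*Step 3: construction of $V$.* Let $X=\coprod_\alpha X_\alpha$. Let $V$ be the colimit of the simplicial object $[p]\mapsto X^{\boxtimes(p+1)}$ of $\mathcal F$.

Suppose that $Z$ admits a culf map to $X$. Then $Z\boxtimes X\to Z$ has a section, so its Čech nerve has colimit $Z$. By Step 2, the projection $Z\boxtimes V\to Z$ is an equivalence.

Take $Z=X^{\boxtimes(p+1)}$ and pass to the colimit over $p$. We find that the projection $V\boxtimes V\to V$ is an equivalence. This proves (2). The culf maps $X_\alpha\to X\to V$ then give (1).

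*Step 4: proof of (3).* The map $X\to V$ goes from the zeroth term of a simplicial object to its colimit. So it is a levelwise effective epimorphism.

Let $K\to L$ be a test map, and choose an ambifinal map $\Delta^n\to K$. For $Y\in s\mathcal X$, write $Y(K)\in\mathcal X$ for the limit of $Y$ weighted by $K$. Applying $\operatorname{Map}_{\mathcal X}(T,-)$ for all $T$ and using (F3), we see that both squares in
$$\begin{array}{ccccc}X_\alpha(L)&\to&X_\alpha(K)&\to&(X_\alpha)_n\\ \downarrow&&\downarrow&&\downarrow\\ V(L)&\to&V(K)&\to&V_n\end{array}$$
are pullbacks. By the right square, $\coprod_\alpha X_\alpha(K)\to V(K)$ is an effective epimorphism.

Equivalences and monomorphisms are detected after base change along effective epimorphisms [HTT, §6.2.3]. By the left square, $V(L)\to V(K)$ has either property whenever all the maps $X_\alpha(L)\to X_\alpha(K)$ do. Applying this to the test maps of Proposition 4.2 proves (3). ∎

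## References

[BOORS] J. Bergner, A. Osorno, V. Ozornova, M. Rovelli, C. Scheimbauer, *2-Segal objects and the Waldhausen construction*, Algebr. Geom. Topol. 21 (2021); arXiv:1809.10924.

[Ca] D. Carchedi, *Higher orbifolds and Deligne–Mumford stacks as structured infinity topoi*, arXiv:1312.2204.

[DK] T. Dyckerhoff, M. Kapranov, *Higher Segal Spaces*, Lecture Notes in Math. 2244, Springer, 2019.

[FGKPW] M. Feller, R. Garner, J. Kock, M. Proulx, M. Weber, *Every 2-Segal space is unital*, Commun. Contemp. Math. 23 (2021).

[Fo] W. Forero, *The Gálvez-Carrillo–Kock–Tonks conjecture for locally discrete decomposition spaces*, Commun. Contemp. Math. 26 (2024), 2350011; arXiv:2103.11508.

[GKT0] I. Gálvez-Carrillo, J. Kock, A. Tonks, *Decomposition spaces, incidence algebras and Möbius inversion*, arXiv:1404.3202.

[GKT1] I. Gálvez-Carrillo, J. Kock, A. Tonks, *Decomposition spaces, incidence algebras and Möbius inversion I: basic theory*, Adv. Math. 331 (2018), 952–1015.

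[GKT3] I. Gálvez-Carrillo, J. Kock, A. Tonks, *Decomposition spaces, incidence algebras and Möbius inversion III: the decomposition space of Möbius intervals*, Adv. Math. 334 (2018), 544–584; arXiv:1512.07580.

[Ha] P. Hackney, *Coskeletality and the higher Segal conditions*, arXiv:2607.24476.

[HK] P. Hackney, J. Kock, *Culf maps and edgewise subdivision*, with an appendix coauthored with J. Steinebrunner, arXiv:2210.11191.

[HL] P. Hackney, J. Lynd, *Higher Segal spaces and partial groups*, arXiv:2507.05437.

[KS] J. Kock, D. Spivak, *Decomposition-space slices are toposes*, Proc. Amer. Math. Soc. 148 (2020), 2317–2329.

[LM] F. W. Lawvere, M. Menni, *The Hopf algebra of Möbius intervals*, Theory Appl. Categ. 24 (2010), 221–265.

[HA] J. Lurie, *Higher Algebra*, 2017.

[HTT] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, Princeton University Press, 2009.

[Po] T. Poguntke, *Higher Segal structures in algebraic K-theory*, arXiv:1709.06510.

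[Wa] T. Walde, *Higher Segal spaces via higher excision*, Theory Appl. Categ. 35 (2020).
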